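\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\R{{\mathbb R}}
\newcommand\e{{\varepsilon}}
\newtheorem{lmm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}

\begin{document}
\title{A linear analogue of Zagier's determinant and\\ the separation of Mallows mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent
{\textbf{Abstract:}}\ We give a product formula for the determinant of the move-to-front operator with weights in arithmetic progression. It proves a conjecture of Mao and Wu. We also show that two different equally weighted mixtures of $k$ Mallows distributions with dispersion $q$ are at total variation distance at least $c_k(1-q)^{\lfloor\log_2k\rfloor+1}$. The exponent is sharp, and $c_k$ depends neither on $q$ nor on the number of ranked items. This rate was known for $k\le255$ and a fixed number of items.
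\tableofcontents
\bigskip
\begin{center}{\bf Introduction}\end{center}

We study two questions on the kernel
$$q^{d(\pi,\sigma)},\qquad \pi,\sigma\in S_n,\quad 0<q<1,$$
when $q$ is near $1$. Elements of $S_n$ are written as words, or {\it rankings}, in which each of the items $1,\dots,n$ occurs once, and $d(\pi,\sigma)$ is the number of pairs of items ordered differently by $\pi$ and $\sigma$. The {\it Mallows distribution} \cite{Ma} with center $\pi$ and dispersion $q$ is
$$P_\pi(\sigma)=q^{d(\pi,\sigma)}/Z,$$
where the normalizing constant $Z$ does not depend on $\pi$. We put $\e=1-q$. A {\it $k$-mixture} is a distribution $(P_{\pi_1}+\cdots+P_{\pi_k})/k$; the centers may be repeated.

All the $P_\pi$ tend to the uniform distribution as $q\to1$, and one asks how fast two $k$-mixtures can approach each other. For fixed $n$, Mao and Wu \cite[Theorem 4.1]{MW} found the rate $\e^{\lfloor\log_2k\rfloor+1}$ when $k\le255$. For larger $k$ they obtained it under a conjecture on the following matrix. Given numbers $c_1,\dots,c_n$, put
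$$M_n(\pi,\sigma)=\begin{cases}c_i&\mbox{if $\sigma$ is obtained by moving the $i$-th item of $\pi$ to the front,}\\0&\mbox{if there is no such $i$.}\end{cases}$$
Up to transposition, this is the group matrix of $\sum_ic_i\tau_i$, where $\tau_i$ is the cycle $(1\,2\cdots i)$. Zagier \cite{Za} factorized $\det M_n$ for the geometric weights $c_i=q^{i-1}$. The conjecture \cite[Conjecture 6.10]{MW} says that $M_n$ is invertible for the linear weights $c_i=i-1$, $n\ge2$; it had been checked for $n\le9$.

\begin{thm}If $c_i-c_{i+1}=\delta$ for $1\le i<n$, then
$$\det M_n=(c_1+\cdots+c_n)^{(n-1)!}\ \delta^{\,n!-(n-1)!}\ \prod_{j=2}^n\binom j2^{n!/(j(j-1))}.$$
In particular $M_n$ is invertible for $c_i=i-1$ and every $n\ge2$.
\end{thm}

The second theorem gives the rate for arbitrary weights, uniformly in $n$ and $q$. We write $\|F\|=\sum_\sigma|F(\sigma)|$.

\begin{thm}For every $K$ there is $c(K)>0$ such that, for all $n$, all $0<q<1$, all distinct $\pi_1,\dots,\pi_K\in S_n$ and all real $w_1,\dots,w_K$,
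$$\Big\|\sum_{i=1}^Kw_iP_{\pi_i}\Big\|\ \ge\ c(K)\ \e^{\lfloor\log_2K\rfloor}\ \sum_{i=1}^K|w_i|.$$
The exponent cannot be lowered.
\end{thm}

\begin{cor}Let $r=\lfloor\log_2k\rfloor+1$, $n\ge2r$ and $0<q<1$. There are positive constants $c_k,C_k$, depending only on $k$, with the following properties.
\begin{enumerate}
\item The least total variation distance between two different $k$-mixtures lies between $c_k\e^r$ and $\e^r$.
\item Any two different $k$-mixtures can be told apart, with error probability at most $1/3$, from $C_k\e^{-2r}$ independent samples. Some pair requires $\e^{-2r}/18$ samples.
\item An unknown $k$-mixture can be identified, with error probability at most $1/3$, from $C_k\e^{-2r}\log n!$ independent samples.
\end{enumerate}
\end{cor}
So the optimal dependence of the sample size on the noise is $\e^{-2r}$ for every $k$.

To prove Theorem 1 we regard the functions on rankings as a Poisson algebra. The matrix $M_n$ comes from the operators ``multiply by a letter, and add the bracket with that letter''. These operators generate an action of the free Lie algebra, and this action is triangular in a Poincar\'e--Birkhoff--Witt basis. The remaining constant is read off from Zagier's determinant at $q=1$.

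The proof of Theorem 2 is independent of Theorem 1. One of the centers is singled out by at most $\log_2K$ pairs of items, and on the few items involved the kernel can be inverted at the price of one factor $\e^{-1}$ for each pair. The difficulty is the influence of all the other items, which is in general much larger than the signal sought. We remove it exactly, by signed averages over positions whose size is bounded in terms of $K$ alone.

\medskip\noindent
{\bf Relation with earlier work.} The one substantial result that we quote is Zagier's formula \cite{Za}
\begin{equation}\det\big(q^{d(\pi,\sigma)}\big)_{\pi,\sigma\in S_n}=\prod_{j=2}^n\big(1-q^{j(j-1)}\big)^{e_j},\qquad e_j=\frac{n!\,(n-j+1)}{j(j-1)}.\label{eq:zag}\end{equation}
It shows that the $P_\pi$ are linearly independent; for the identifiability of mixtures see also \cite{CDKL}. Liu and Moitra \cite{LM} made this independence quantitative, with a lower bound that deteriorates as $n$ grows. The exponent $\lfloor\log_2k\rfloor+1$, the extremal example of \S1.2 and the use of logarithmically many pairwise comparisons are due to Mao and Wu \cite{MW}. They also give an algorithm using $O(\log n)$ samples for fixed $k$ and $q$. Part 3 of the Corollary is optimal in $\e$ but not in $n$, and our constants are very large. Lemma 2 is a form of the relation, found by Denham and Hanlon \cite{DH}, between the kernel at $q=1$ and the filtration of Varchenko and Gelfand \cite{VG}; we include a short proof.

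\section{Observation of small cases}
\subsection{Two and three items}
For $n=2$ we have $\det M_2=(c_1+c_2)(c_1-c_2)$. For $n=3$, the element $c_1+c_2\tau_2+c_3\tau_3$ has the determinants
$$c_1+c_2+c_3,\qquad c_1-c_2+c_3,\qquad c_1^2-c_2^2+c_3^2-c_1c_3$$
in the trivial, the sign and the two-dimensional representation. For the weights $1,q,q^2$ the last one is $(1-q^2)^2$. For the weights $z+\delta,\ z,\ z-\delta$ the three determinants are $3z$, $z$ and $3\delta^2$, so that
$$\det M_3=27\,z^2\delta^4.$$
The only zeros are $\delta=0$ and $c_1+c_2+c_3=0$. Theorem 1 says that no new zeros appear for larger $n$.

\subsection{A cube of adjacent transpositions}
Let $n\ge2m$, and fix a ranking. For $I\subset\{1,\dots,m\}$, let $\pi_I$ be obtained from it by exchanging the items in the positions $2i-1$ and $2i$ for each $i\in I$. Given $\sigma$, let $I_\sigma$ be the set of those $i\le m$ for which $\sigma$ reverses the $i$-th of these pairs. Then $d(\pi_I,\sigma)$ is $|I\triangle I_\sigma|$ plus a number independent of $I$. Hence
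\begin{equation}\Big|\sum_I(-1)^{|I|}P_{\pi_I}(\sigma)\Big|=\theta^m\sum_IP_{\pi_I}(\sigma),\qquad\theta:=\frac{1-q}{1+q}\le\e.\label{eq:cube}\end{equation}
Take $m=\lfloor\log_2K\rfloor$, give the weight $0$ to $K-2^m$ further centers, and sum over $\sigma$. This shows that the exponent in Theorem 2 cannot be lowered.

\section{The case of $n$ items}
\subsection{A bracket on functions of rankings}
For a set $A$ of items, let ${\cal F}(A)$ be the space of functions on the rankings of $A$; in particular ${\cal F}(\emptyset)$ consists of the constants. The coefficients are polynomials in an indeterminate $z$.

\medskip\noindent
{\bf Notation:} Put $s_{ab}(\sigma)=1$ if $a$ precedes $b$ in $\sigma$, and $s_{ab}(\sigma)=-1$ otherwise. For disjoint $A,B$ put
$$s_{AB}=\sum_{a\in A,\ b\in B}s_{ab}.$$
For $f\in{\cal F}(A)$ and $g\in{\cal F}(B)$ we define three elements of ${\cal F}(A\cup B)$:
$$(fg)(\sigma)=f(\sigma|_A)\,g(\sigma|_B),\qquad\{f,g\}=\tfrac12s_{AB}\,fg,\qquad D_fg=z|A|\,fg+\{f,g\}.$$
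The product is commutative and associative. Since $s_{AB}$ is additive in $B$, the map $\{f,\cdot\}$ is a derivation of the product.

\begin{lmm}Let $A,B,C$ be disjoint, $f\in{\cal F}(A)$ and $g\in{\cal F}(B)$. On ${\cal F}(C)$ we have
$$D_fD_g-D_gD_f=D_{\{f,g\}}.$$
\end{lmm}
Proof. Put $\alpha=z|A|+\frac12s_{AC}$ and $\beta=z|B|+\frac12s_{BC}$. The left-hand side multiplies an element of ${\cal F}(C)$ by $fg$ and by
$$\big(\alpha+\tfrac12s_{AB}\big)\beta-\big(\beta-\tfrac12s_{AB}\big)\alpha=\tfrac12s_{AB}(\alpha+\beta).$$
As $\alpha+\beta=z|A\cup B|+\frac12s_{A\cup B,C}$, the right-hand side does the same.

\medskip
For an item $a$, write $D_a$ for the operator $D_f$ with $f=1\in{\cal F}(\{a\})$. For a word $u=u_1\cdots u_t$ in distinct items put $D(u)=D_{u_1}\cdots D_{u_t}$, and extend $D$ linearly.

\medskip\noindent
{\bf Terminology:} A {\it Lie polynomial on $A$} is a rational linear combination of iterated commutators in which each item of $A$ occurs exactly once.

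\medskip
By Lemma 1 and induction, every Lie polynomial $P$ on $A$ has a function $f_P\in{\cal F}(A)$, independent of $z$, such that
\begin{equation}D(P)=D_{f_P},\qquad f_a=1,\qquad f_{[P,Q]}=\{f_P,f_Q\}.\label{eq:lie}\end{equation}
The relation $D(P)1=z|A|f_P$ shows that $f_P$ is well defined and linear in $P$.

\subsection{Blocks of a word}
Cut a word $u\in S_n$ just before each of its left-to-right minima. We call the pieces the {\it blocks} of $u$, and denote their number by $t(u)$. Each block $a_1a_2\cdots a_l$ begins with its least item. Attach to it the Lie polynomial
$$[\cdots[[a_1,a_2],a_3],\dots,a_l].$$
If $P_1,\dots,P_t$ are attached to the blocks of $u$, from left to right, put
$$P_u=P_1\cdots P_t,\qquad\Phi_u=f_{P_1}\cdots f_{P_t}.$$
We use three standard facts (cf.\ \cite{Re}).
\begin{itemize}
\item[(a)] $P_u$ is $u$ plus a combination of lexicographically larger words. Indeed, in the expansion of the above commutator, the only word beginning with $a_1$ is $a_1\cdots a_l$. So the matrix expressing the $P_u$ in terms of words has determinant $1$.
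\item[(b)] By the Jacobi identity, the Lie polynomials on $A$ are spanned by the above commutators with $a_1=\min A$. So if $Q_1,\dots,Q_t$ are Lie polynomials on sets which partition $\{1,\dots,n\}$, then $f_{Q_1}\cdots f_{Q_t}$ is a combination of the $\Phi_u$ with $t(u)=t$.
\item[(c)] Reading blocks as cycles gives a bijection of $S_n$ onto itself. So all the words together have $n!/l$ blocks of length $l$, and
$$\sum_u\big(n-t(u)\big)=n!\Big(n-\sum_{l=1}^n\frac1l\Big)=\sum_{j=2}^ne_j.$$
\end{itemize}

\section{Evaluation}
From now until the end of \S4 we take
$$c_i=z+\frac{n+1}2-i,\qquad\mbox{so that}\quad\delta=1,\quad c_1+\cdots+c_n=nz.$$
Consider the two matrices, with rows indexed by $u\in S_n$ and columns by $\sigma\in S_n$,
$$\Phi_n(u,\sigma)=\Phi_u(\sigma),\qquad T_n(u,\sigma)=\big(D(u)1\big)(\sigma).$$

\subsection{Evaluation of $\det\Phi_n$}
\begin{prp}$\displaystyle\det\Phi_n=\prod_{j=2}^n\binom j2^{e_j}.$\end{prp}
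Proof. For a ranking $u$ of $A$, let $V(u)\in{\cal F}(A)$ be the function $\sigma\mapsto q^{d(u,\sigma)}$, and extend $V$ linearly. Let $P,Q$ be combinations of rankings of disjoint sets $A,B$. A ranking $\sigma$ of $A\cup B$ has $\frac12(|A||B|-s_{AB})$ pairs in which an item of $B$ precedes an item of $A$. So we have the $q$-shuffle rule (cf.\ \cite{DKKT})
$$V(PQ)=V(P)V(Q)\ q^{(|A||B|-s_{AB})/2}.$$
As $\e\to0$, it gives
$$V(PQ)=V(P)V(Q)\big(1+O(\e)\big),\qquad V([P,Q])=V(P)V(Q)\big(\e s_{AB}+O(\e^2)\big).$$
By (\ref{eq:lie}) and induction, $V(P)=(2\e)^{|A|-1}(f_P+O(\e))$ for a Lie polynomial $P$ on $A$. Therefore
$$V(P_u)=(2\e)^{n-t(u)}\big(\Phi_u+O(\e)\big).$$
By (a) and (c), the determinant in (\ref{eq:zag}) is thus $(2\e)^{\sum e_j}(\det\Phi_n+O(\e))$. On the other hand $1-q^{j(j-1)}=2\e\binom j2+O(\e^2)$. Comparing the leading coefficients proves the claim.

\subsection{Evaluation of $\det T_n$}
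\begin{prp}$\displaystyle\det T_n=\det\Phi_n\ \prod_{l=1}^n(lz)^{n!/l}.$\end{prp}
Proof. By (a), we may replace the row $D(u)1$ by $D(P_u)1$ without changing the determinant. Let $P,Q_1,\dots,Q_s$ be Lie polynomials on disjoint sets, the first set being $A$. By (\ref{eq:lie}) and the derivation property,
$$D(P)\big(f_{Q_1}\cdots f_{Q_s}\big)=z|A|\,f_Pf_{Q_1}\cdots f_{Q_s}+\sum_{i=1}^sf_{Q_1}\cdots f_{[P,Q_i]}\cdots f_{Q_s}.$$
The first term has $s+1$ factors, and the others have $s$. Apply this to the factors of $P_u$, from right to left. If $l_1,\dots,l_t$ are the lengths of the blocks of $u$, then (b) yields
$$D(P_u)1=(l_1z)\cdots(l_tz)\,\Phi_u+\big(\mbox{a combination of the $\Phi_v$ with $t(v)<t(u)$}\big).$$
So the new matrix is a triangular matrix times $\Phi_n$. The product of the diagonal entries is given by (c).

\subsection{Evaluation of $\det M_n$, end of the proof of Theorem 1}
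\begin{prp}$\det T_n=\det M_n\cdot(\det T_{n-1})^n$ for $n\ge2$.\end{prp}
Proof. Let $a$ be the $i$-th item of $\sigma$, and let $B$ be the set of the other items. Then
$$z+\tfrac12s_{\{a\},B}(\sigma)=z+\tfrac12\big((n-i)-(i-1)\big)=c_i.$$
So for $u=au'$ we have $T_n(u,\sigma)=c_i\,T_{n-1}(u',\sigma|_B)$, where the items of $B$ are relabelled in increasing order. The word $a\,\sigma|_B$ is the result of moving the $i$-th item of $\sigma$ to the front. Hence $T_n=T'\cdot{}^tM_n$, where $T'(au',bv')$ equals $T_{n-1}(u',v')$ for $a=b$ and $0$ for $a\ne b$. The matrix $T'$ consists of $n$ diagonal copies of $T_{n-1}$, which proves the claim.

\medskip
We insert Propositions 1 and 2 into Proposition 3. In the quotient $\det T_n/(\det T_{n-1})^n$, the factors $lz$ with $l<n$ cancel, and $(nz)^{(n-1)!}$ remains. The exponent of $\binom j2$, for $2\le j\le n$, is
$$\frac{n!\,(n-j+1)}{j(j-1)}-n\,\frac{(n-1)!\,(n-j)}{j(j-1)}=\frac{n!}{j(j-1)}.$$
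This is Theorem 1 for $\delta=1$ (the case $n=1$ being trivial). Both sides of the formula are homogeneous polynomials of degree $n!$ in $c_1$ and $\delta$, so it holds in general. For $c_i=i-1$ we have $\delta=-1$ and $\sum c_i=\binom n2$, and the determinant is not zero.

\section{Review of the case of three items}
The six functions $\Phi_u$ take the following values.
$$\begin{array}{c|c|rrrrrr}
u&\Phi_u&123&132&213&231&312&321\\\hline
3|2|1&1&1&1&1&1&1&1\\[1mm]
3|12&\frac12s_{12}&\frac12&\frac12&-\frac12&-\frac12&\frac12&-\frac12\\[1mm]
2|13&\frac12s_{13}&\frac12&\frac12&\frac12&-\frac12&-\frac12&-\frac12\\[1mm]
23|1&\frac12s_{23}&\frac12&-\frac12&\frac12&\frac12&-\frac12&-\frac12\\[1mm]
123&\frac14s_{12}(s_{13}+s_{23})&\frac12&0&-\frac12&0&-\frac12&\frac12\\[1mm]
132&\frac14s_{13}(s_{12}+s_{32})&0&\frac12&-\frac12&\frac12&-\frac12&0
\end{array}$$
Three rows are even and three are odd under the reversal of $\sigma$. Separating them, we find $|\det\Phi_3|=2^3\cdot\frac34\cdot\frac12=3$, as Proposition 1 requires. There are six blocks of length $1$, three of length $2$ and two of length $3$. So
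$$\det T_3=3\,z^6(2z)^3(3z)^2=216\,z^{11},\qquad\det T_2=z^2\cdot2z,$$
and $\det M_3=216z^{11}/(2z^3)^3=27z^2$, which is the value found in \S1.1.

\section{Proof of Theorem 2}
We may assume $K\ge2$. Put
$$m=\lfloor\log_2K\rfloor,\qquad P_i=P_{\pi_i},\qquad F=\sum_iw_iP_i,\qquad\|w\|=\sum_i|w_i|.$$
The letter $C$ denotes positive constants depending only on $K$.

Suppose first that $q\le1/(4K)$. If $a$ precedes $b$ in $\pi$ but follows $b$ in $\sigma$, then exchanging $a$ and $b$ in $\sigma$ decreases $d(\pi,\sigma)$. So a given pair is reversed with $P_\pi$-probability at most $q$. Let $|w_1|$ be maximal. For each $i\ne1$ choose a pair on which $\pi_1$ and $\pi_i$ disagree, and let $G$ be the event that $\sigma$ agrees with $\pi_1$ on all these pairs. Then $P_1(G)\ge1-Kq$ and $P_i(G)\le q$ for $i\ne1$. Hence
$$\|F\|\ge|F(G)|\ge(1-2Kq)|w_1|\ge\|w\|/(2K).$$

From now on let $q>1/(4K)$, and put $\ell=1/\e$. Since $q/e\le q^\ell\le1/e$, we have
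\begin{equation}\frac1{12K}\le q^\ell\le\frac1e.\label{eq:ell}\end{equation}

\subsection{Two lemmas}
\begin{lmm}Let $A$ be a set of at most $h$ items. Let $\chi$ be the indicator function of the rankings of $A$ which order $r$ given pairs in a given way. There is a function $\psi$ on the rankings of $A$ such that
$$\sum_\tau q^{d(\pi,\tau)}\psi(\tau)=\chi(\pi)\quad\mbox{for all rankings $\pi$ of $A$},\qquad\max|\psi|\le C_h\,\e^{-r},$$
where $C_h$ depends only on $h$.
\end{lmm}
Proof. For a set $S$ of pairs $a<b$ in $A$, put $s_S=\prod_{(a,b)\in S}s_{ab}$. With $\theta$ as in (\ref{eq:cube}),
$$q^{d(\pi,\tau)}=\Big(\frac{1+q}2\Big)^{\binom{|A|}2}G(\pi,\tau),\qquad G(\pi,\tau):=\sum_S\theta^{|S|}s_S(\pi)s_S(\tau).$$
The $s_S$ span all functions, so $G$ is positive definite for $0<\theta\le1$. Its inverse is therefore bounded when $\theta$ stays away from $0$. Since $\e/2\le\theta\le\e$, it suffices to show that $G^{-1}\chi=O(\theta^{-r})$ as $\theta\to0$.

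Let $U_i$ be the span of the $s_S$ with $|S|\le i$. Take an orthonormal basis of the real functions in which each vector lies in some $U_i\cap U_{i-1}^\perp$, and call $i$ the degree of that vector. Let $v,v'$ be basis vectors of degrees $i,j$. Only the sets with $|S|\ge\max(i,j)$ contribute to $G(v,v')$. Hence
$$\widetilde G(v,v'):=\theta^{-(i+j)/2}G(v,v')=O(\theta^{|i-j|/2}).$$
As $\theta\to0$, the matrix $\widetilde G$ tends to a block diagonal matrix. Its $i$-th block is positive definite, because the projections of the $s_S$ with $|S|=i$ span $U_i\cap U_{i-1}^\perp$. Each term of the $(v,v')$ cofactor of $\widetilde G$ contains a chain of entries joining $v$ to $v'$. By the triangle inequality, $\widetilde G^{-1}(v,v')=O(\theta^{|i-j|/2})$. Thus
$$G^{-1}(v,v')=O(\theta^{-\min(i,j)}).$$
Since $\chi\in U_r$, the claim follows.

\begin{lmm}For all $p\ge0$ and $h\ge1$ there is $R=R(p,h)$ with the following property. Given $p$ real functions on $\{1,\dots,R\}$, there are real functions $\lambda_1,\dots,\lambda_h$ on $\{1,\dots,R\}$ such that
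\begin{itemize}
\item[\rm(i)] for $\nu<\nu'$, the support of $\lambda_\nu$ lies entirely to the left of that of $\lambda_{\nu'}$;
\item[\rm(ii)] $\sum_x\lambda_\nu(x)=1$ and $\sum_x|\lambda_\nu(x)|\le3^p$;
\item[\rm(iii)] for each given function $f$, the sum $\sum_x\lambda_\nu(x)f(x)$ does not depend on $\nu$.
\end{itemize}
\end{lmm}
The proof is in \S6.2. What matters is that $R$ and the bound $3^p$ do not depend on the given functions. We put $p=2mK$ and $R=R(p,2m)$, and we fix $0<\kappa\le1$, depending only on $K$, with
\begin{equation}3^p\big((12K)^\kappa-1\big)\le\tfrac12.\label{eq:kappa}\end{equation}

\subsection{Pairs, clusters and windows}
In a set of at least two rankings, some pair of items is ordered in both ways. Keep the smaller of the two classes, and repeat. Starting from at most $K$ rankings, only one is left after at most $m$ steps. Remove it from the original set and start again. In this way we can number the centers, and choose sets ${\cal T}_j$ of at most $m$ pairs, so that
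\begin{equation}\mbox{for $i>j$, the rankings $\pi_i$ and $\pi_j$ disagree on some pair of ${\cal T}_j$.}\label{eq:teach}\end{equation}

Fix $j$. Let $J$ be the set of the items occurring in ${\cal T}_j$, let $J^c$ be its complement, and put $h=|J|\le2m$.

\medskip\noindent
{\bf Terminology:} The {\it gap} $\gamma_\sigma(a)\in\{0,\dots,n-h\}$ of an item $a\in J$ is the number of items of $J^c$ which precede $a$ in $\sigma$. List $J$ in the order of $\pi_j$. The {\it spacings} of $j$ are the differences of the gaps $\gamma_{\pi_j}$ of consecutive items in this list.

\medskip
A ranking $\sigma$ is determined by $\sigma|_{J^c}$, the gaps, and $\sigma|_J$. We show in \S6.1 that
\begin{equation}P_\pi\big(|\gamma_\sigma(a)-\gamma_\pi(a)|\ge t\ell\big)\le2e^{-t}\qquad(\pi\in S_n,\ a\in J,\ t\ge0).\label{eq:tail}\end{equation}

Let $L\ge1$ and $L'\ge\max(L+1,4)$ be such that {\it no spacing of any $j$ lies in $(L\ell,L'\ell\,]$.} These numbers will be chosen in \S5.4. Cut the list of $J$ at the spacings larger than $L\ell$, and call the pieces $J_1,\dots,J_g$ the {\it clusters}. Put
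$$b=\min\big(\lceil\kappa\ell\rceil,\ n-h+1\big).$$
For each cluster $J_s$ choose a {\it window} $I_s\subset\{0,\dots,n-h\}$: a set of $b$ consecutive integers containing the gap $\gamma_{\pi_j}$ of the first item of $J_s$. Two elements of one window differ by less than $\kappa\ell\le\ell$. If $s<s'$, every element of $I_{s'}$ exceeds every element of $I_s$ by more than $(L'-2)\ell$. Define
$$E=\{\sigma\mid\gamma_\sigma(a)\in I_s\ \mbox{for all $s$ and all $a\in J_s$}\}.$$
For a ranking $\rho$ of $J^c$, let $E(\rho)$ be the set of those $\sigma\in E$ with $\sigma|_{J^c}=\rho$. Then
\begin{equation}b^h\le|E(\rho)|\le h!\,b^h.\label{eq:size}\end{equation}
Finally put $\chi(\pi)=1$ if $\pi$ agrees with $\pi_j$ on every pair of ${\cal T}_j$ that lies inside a cluster, and $\chi(\pi)=0$ otherwise.

\begin{prp}We have $P_j(E)\ge c(K,L)$, where $c(K,L)>0$ depends only on $K$ and $L$. If $i>j$ and $\chi(\pi_i)=1$, then
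$$P_i(E)\le\eta:=4e^{-(L'-2)/2}.$$
\end{prp}
Proof. Put $t=\log(8m)$. Let $\Omega$ be the event that $|\gamma_\sigma(a)-\gamma_{\pi_j}(a)|<t\ell$ for all $a\in J$. By (\ref{eq:tail}), $P_j(\Omega)\ge\frac12$.

Fix $\rho$. The number of $\sigma\in\Omega$ with $\sigma|_{J^c}=\rho$ is at most
$$h!\,\min(2t\ell+1,\ n-h+1)^h\le Cb^h.$$
For such a $\sigma$ and for $\sigma'\in E(\rho)$, corresponding gaps differ by at most $(t+hL+1)\ell$. So $d(\sigma,\sigma')\le h(t+hL+1)\ell+h^2$. By (\ref{eq:ell}) and $q>1/(4K)$, the ratio $P_j(\sigma)/P_j(\sigma')$ is bounded in terms of $K$ and $L$. Using (\ref{eq:size}) and summing over $\rho$, we get the first claim.

Let $i>j$ and $\chi(\pi_i)=1$. By (\ref{eq:teach}) there are items $a\in J_s$ and $a'\in J_{s'}$, with $s<s'$, such that $a'$ precedes $a$ in $\pi_i$. Thus $\gamma_{\pi_i}(a')\le\gamma_{\pi_i}(a)$, while $\gamma_\sigma(a')-\gamma_\sigma(a)>(L'-2)\ell$ on $E$. On $E$, one of these two gaps therefore differs from its value in $\pi_i$ by at least $(L'-2)\ell/2$. Now apply (\ref{eq:tail}).

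\subsection{Removing the other items}
\begin{prp}With a constant $C$ independent of $L$ and $L'$,
$$|w_j|\,P_j(E)\le C\Big(\e^{-m}\|F\|+\sum_{i\ne j,\ \chi(\pi_i)=1}|w_i|\,P_i(E)\Big).$$
\end{prp}
Proof. If $J$ is empty, this follows from $\sum_\sigma F(\sigma)=\sum_iw_i$. So let $h>0$, and fix a ranking $\rho$ of $J^c$.

For $a\in J$ and $0\le\gamma\le n-h$, insert $a$ into $\rho$ after the first $\gamma$ items. Let $A_{i,a}(\gamma)$ be $q$ raised to the number of $c\in J^c$ for which the resulting order of $a$ and $c$ differs from their order in $\pi_i$. This number changes by $\pm1$ when $\gamma$ increases by $1$. Hence, by (\ref{eq:ell}),
\begin{equation}\Big|\frac{A_{i,a}(\gamma')}{A_{i,a}(\gamma)}-1\Big|\le(12K)^\kappa-1\qquad\mbox{for $\gamma,\gamma'$ in the same window.}\label{eq:osc}\end{equation}
All the rankings in $E$ order the pairs joining different clusters in the same way. So for $\sigma\in E(\rho)$,
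\begin{equation}P_i(\sigma)=X_i\ \prod_{a\in J}A_{i,a}(\gamma_\sigma(a))\ \prod_{s=1}^gq^{d(\pi_i|_{J_s},\ \sigma|_{J_s})},\label{eq:factor}\end{equation}
where $X_i>0$ depends only on $i$ and $\rho$.

\medskip\noindent
{\it Choice of slots.} For each $s$ take a list $\gamma_{s,1}\le\cdots\le\gamma_{s,R}$ of elements of $I_s$. A {\it placement} is a choice of an injection $x:J_s\to\{1,\dots,R\}$ for every $s$. It defines a ranking $\sigma_x\in E(\rho)$: the item $a\in J_s$ has the gap $\gamma_{s,x(a)}$, and $J_s$ is ordered by increasing $x(a)$. We can choose the lists so that
\begin{equation}\sum_x|F(\sigma_x)|\le\frac{R^h}{b^h}\sum_{\sigma\in E(\rho)}|F(\sigma)|.\label{eq:slots}\end{equation}
Indeed, draw $R$ independent uniform elements from each window, and sort them. For a given $\sigma\in E(\rho)$, the expected number of placements which give every $a\in J$ the gap $\gamma_\sigma(a)$ is at most $R^hb^{-h}$. So (\ref{eq:slots}) holds in expectation, and hence for some outcome.

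\medskip\noindent
{\it Signed averages.} For each $s$, apply Lemma 3 to the at most $p$ functions
$$x\mapsto A_{i,a}(\gamma_{s,x}),\qquad1\le i\le K,\quad a\in J_s.$$
Denote the resulting functions by $\lambda_{s,1},\lambda_{s,2},\dots$, and the common values in (iii) by $y_{i,a}$. By (ii), (\ref{eq:kappa}) and (\ref{eq:osc}),
$$\tfrac12A_{i,a}(\gamma)\le y_{i,a}\le\tfrac32A_{i,a}(\gamma)\qquad(a\in J_s,\ \gamma\in I_s).$$
Put $Y_i=X_i\prod_{a\in J}y_{i,a}$. The last product in (\ref{eq:factor}) lies between $(4K)^{-h^2}$ and $1$. Together with (\ref{eq:size}), this gives
\begin{equation}C^{-1}P_i(E(\rho))\le b^hY_i\le C\,P_i(E(\rho)).\label{eq:Y}\end{equation}

Let $\tau=(\tau_1,\dots,\tau_g)$, where $\tau_s$ is a ranking of $J_s$, and let $\nu(a)$ be the position of $a\in J_s$ in $\tau_s$. For a function $H$ on $S_n$ put
$$\Lambda_\tau(H)=\sum_xH(\sigma_x)\prod_s\prod_{a\in J_s}\lambda_{s,\nu(a)}(x(a)).$$
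By (i), a choice of values $x(a)$ for which the product is not zero is automatically a placement, and it satisfies $\sigma_x|_{J_s}=\tau_s$ for all $s$. So (\ref{eq:factor}) and (iii) yield the exact identity
$$\Lambda_\tau(P_i)=Y_i\prod_sq^{d(\pi_i|_{J_s},\ \tau_s)}.$$
The items outside $J$ now enter only through the factor $Y_i$, which does not depend on $\tau$.

\medskip\noindent
{\it Inversion.} Let $\psi_s$ be given by Lemma 2 for the set $J_s$ and the pairs of ${\cal T}_j$ inside it, ordered as in $\pi_j$. Then
$$\sum_\tau\Big(\prod_s\psi_s(\tau_s)\Big)\Lambda_\tau(F)=\sum_iw_i\,\chi(\pi_i)\,Y_i.$$
There are at most $m$ pairs in all, and each placement contributes to at most one $\Lambda_\tau$. By (ii), the left-hand side is therefore at most $C\e^{-m}\sum_x|F(\sigma_x)|$ in absolute value. Multiply by $b^h$, and use $\chi(\pi_j)=1$, (\ref{eq:slots}) and (\ref{eq:Y}). We obtain
$$|w_j|\,P_j(E(\rho))\le C\Big(\e^{-m}\sum_{\sigma\in E(\rho)}|F(\sigma)|+\sum_{i\ne j,\ \chi(\pi_i)=1}|w_i|\,P_i(E(\rho))\Big).$$
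Summing over $\rho$ proves the Proposition.

\subsection{Choice of the scale, end of the proof}
By Propositions 4 and 5 there is $B=B(K,L)\ge1$ such that, for every $j$,
$$|w_j|\le B\Big(\e^{-m}\|F\|+\eta\|w\|+\sum_{i<j}|w_i|\Big).$$
Induction on $j$ gives
\begin{equation}\|w\|\le(1+B)^K\big(\e^{-m}\|F\|+\eta\|w\|\big).\label{eq:last}\end{equation}
For each $L$ choose $\Psi(L)\ge\max(L+1,4)$ so large that
$$\big(1+B(K,L)\big)^K\cdot4e^{-(\Psi(L)-2)/2}\le\tfrac12.$$
Put $L_0=1$ and $L_{s+1}=\Psi(L_s)$; this sequence depends only on $K$. All the indices $j$ together have fewer than $2mK$ spacings. So one of the intervals $(L_s\ell,L_{s+1}\ell\,]$, $0\le s<2mK$, contains none of them. Take $L=L_s$ and $L'=L_{s+1}$. Then (\ref{eq:last}) becomes
$$\|w\|\le2\big(1+B(K,L_s)\big)^K\e^{-m}\|F\|.$$
Since $s<2mK$, the constant is bounded in terms of $K$. This proves Theorem 2.

\subsection{Proof of the Corollary}
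The difference of two different $k$-mixtures $Q,Q'$ involves at most $2k$ centers. Its weights are multiples of $1/k$, not all zero. Since $\lfloor\log_22k\rfloor=r$, Theorem 2 shows that their total variation distance is at least $c_k\e^r$.

Given $N$ samples, compare the frequency of the event $\{Q>Q'\}$ with the average of its probabilities under $Q$ and $Q'$. By Hoeffding's inequality, this test fails with probability at most $\exp(-Nc_k^2\e^{2r}/2)$. This gives the upper bound in 2. There are at most $(n!)^k$ mixtures, so with $N=C_k\e^{-2r}\log n!$ the true mixture wins its test against every other one with probability at least $2/3$. This gives 3.

Conversely, take the cube of \S1.2 with $m=r$. Let $Q$ have the $2^{r-1}\le k$ centers $\pi_I$ with $|I|$ even, and let $Q'$ have those with $|I|$ odd. Complete both by $k-2^{r-1}$ copies of one center. By (\ref{eq:cube}) we have $|Q-Q'|\le\e^r(Q+Q')$ pointwise, which gives the upper bound in 1. Moreover
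$$\sum_\sigma\big(\sqrt Q-\sqrt{Q'}\big)^2\le\sum_\sigma\frac{(Q-Q')^2}{Q+Q'}\le2\e^{2r}.$$
The squared Hellinger distance on the left is subadditive under products, and it bounds the square of the total variation distance. So the laws of $N$ samples are at total variation distance at most $(2N)^{1/2}\e^r$. A test with error probabilities at most $1/3$ forces this to be at least $1/3$, that is, $N\ge\e^{-2r}/18$.

\section{Appendix}
\subsection{Displacement of an item}
We recall the standard proof of (\ref{eq:tail}) (cf.\ \cite{BP}). Let $\xi_a$ be the number of items which precede $a$ in $\pi$ and follow $a$ in $\sigma$. The map $\sigma\mapsto(\xi_a)_a$ is a bijection onto a product of integer intervals starting at $0$, and $\sum_a\xi_a=d(\pi,\sigma)$. So under $P_\pi$ each $\xi_a$ has a truncated geometric law, and
$$P_\pi(\xi_a\ge x)\le q^x\qquad(x\ge0).$$
By reversal, the same holds for the number $\xi'_a$ of items which follow $a$ in $\pi$ and precede $a$ in $\sigma$. Since
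$$-\xi_a\le\gamma_\sigma(a)-\gamma_\pi(a)\le\xi'_a,$$
the bound (\ref{eq:tail}) follows from (\ref{eq:ell}).

\subsection{Proof of Lemma 3}
The argument is a selection of Ramsey type, in the spirit of \cite{BM}. We use induction on $p$. For $p=0$ take $R=h$ and the point masses. For $p\ge1$ put
$$R(p,h)=R(p-1,3^{2h}).$$
Let $\mu_1,\dots,\mu_{3^{2h}}$ be given by the induction hypothesis for the first $p-1$ functions. Let $f$ be the last function, and put $v_i=\sum_x\mu_i(x)f(x)$.

Starting from $N_0=\{1,\dots,3^{2h}\}$, we choose for $0\le s<2h$ an index $i_s\in N_s$ and a set $N_{s+1}\subset N_s\setminus\{i_s\}$ with $|N_{s+1}|\ge|N_s|/3$ and
\begin{equation}|v_i-v_{i'}|\le|v_{i_s}-v_i|\qquad\mbox{for all }i,i'\in N_{s+1}.\label{eq:sel}\end{equation}
If the values on $N_s$ are all equal, remove any index; note that $|N_s|\ge3$. Otherwise divide the interval that they span into three equal closed parts, and let $N_{s+1}$ consist of the indices whose values lie in a most populated part. One endpoint of the whole interval is at least a third of its length away from that part. Take for $i_s$ an index at which this endpoint is attained.

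Let $v$ be the value at some index of $N_{2h}$. For $s<s'$, (\ref{eq:sel}) gives $|v-v_{i_{s'}}|\le|v_{i_s}-v_{i_{s'}}|$. Hence
$$v=(1-\alpha)\,v_{i_{s'}}+\alpha\,v_{i_s}\qquad\mbox{for some }|\alpha|\le1.$$
Arrange the $2h$ indices $i_s$ in increasing order, and group them into $h$ consecutive pairs. For the $\nu$-th pair put
$$\lambda_\nu=(1-\alpha)\,\mu_{i_{s'}}+\alpha\,\mu_{i_s},$$
with $\alpha$ as above. Property (i) is inherited from the $\mu_i$, and (ii) holds because $|1-\alpha|+|\alpha|\le3$. The sums of the first $p-1$ functions are unchanged, since we formed affine combinations. The sum of $f$ is $v$ for every $\nu$. This proves (iii).

\end{document}
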